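\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{quest}[thm]{Question}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{com}[thm]{Comment}
\numberwithin{equation}{section}
\numberwithin{table}{section}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\fd}{\operatorname{fd}}

\title[Alternating groups acting on acyclic complexes]
{A linear dimension bound for fixed-point-free actions of alternating groups on finite acyclic complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that if the alternating group $A_n$ or the symmetric group $S_n$ acts on a finite mod $2$ acyclic complex of dimension $r$ and $n\geq 3r+9$, then the fixed point set is nonempty and rationally acyclic. Consequently, the least dimension of a finite contractible complex on which $A_n$ acts without a fixed point grows linearly in $n$. It lies between $(n-8)/3$ and $2n$.
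\end{abstract}

\maketitle

\section{Introduction}

In what follows, $G$ is a finite group and a {\it $G$-complex} is a finite $G$-CW complex. A finite simplicial complex with a simplicial $G$-action becomes a $G$-complex after barycentric subdivision. Conversely, each $G$-complex is $G$-homotopy equivalent to a simplicial one of no larger dimension. For a ring $\Lambda$, a space is {\it $\Lambda$-acyclic} if it has the $\Lambda$-homology of a point; in particular it is nonempty. An action on $X$ is {\it fixed-point-free} if $X^G=\emptyset$. A group that has a contractible fixed-point-free $G$-complex is called an {\it Oliver group}, and we write $\fd(G)$ for the least dimension of such a complex.

This paper is concerned with the following question.

\begin{quest}\label{quest}
How large is $\fd(G)$ for a given Oliver group $G$? In particular, how fast does $\fd(A_n)$ grow with $n$?
\end{quest}

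The subject began with E.~Floyd--R.~Richardson \cite{FR}, who made $A_5$ act without a fixed point on a $\bZ$-acyclic $2$-complex and then on a disk. R.~Oliver \cite{Oli} characterized the groups that now carry his name. They include all nonsolvable groups. Dimension two was studied by C.~Casacuberta--W.~Dicks \cite{CD}, Y.~Segev \cite{Seg}, and M.~Aschbacher--Y.~Segev \cite{AS}. This work was completed by B.~Oliver--Y.~Segev \cite{OS}: the simple groups with a fixed-point-free $\bZ$-acyclic $2$-complex are the simple groups among $PSL(2,2^k)$, $Sz(2^k)$, and $PSL(2,q)$ with $q\equiv\pm3 \bmod 8$.

In higher dimensions, lower bounds have been obtained by combining Smith theory with covering arguments of Helly type, cf.\ \cite{Seg,ABJ}. Suppose that subgroups $P_0,\dots,P_k$ generate $G$ and that any $k$ of them generate a $p$-group. If $X$ is $\bF_p$-acyclic and $X^G=\emptyset$, then $X^{P_0}\cup\dots\cup X^{P_k}$ has the $\bF_p$-homology of a $(k-1)$-sphere, so $\dim X\geq k$. For alternating groups this is a weak estimate (see Remark \ref{rem:helly}). To our knowledge, no lower bound for $\fd(A_n)$ of more than logarithmic order has been proved.

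Our main result is a fixed point theorem in a linear range.

\begin{thm}\label{thm:main}
Let $G$ be $A_n$ or $S_n$, and let $X$ be an $\bF_2$-acyclic $G$-complex of dimension $r$. If $n\geq 3r+9$, then $X^G$ is $\bQ$-acyclic. In particular, $G$ has a fixed point on $X$.
\end{thm}

This range is optimal up to a constant factor, which answers the second part of Question \ref{quest}.

\begin{thm}\label{thm:growth}
For every $n\geq5$,
\[
\frac{n-8}{3}\leq\fd(A_n)\leq 2n
\qquad\text{and}\qquad
\frac{n-8}{3}\leq\fd(S_n)\leq 2n+2 .
\]
\end{thm}

\begin{rem}\label{rem:helly}
If $G=A_n$ and $n$ is not a prime power, the Helly argument above cannot give more than $\log_2n$. Indeed, a subgroup generated by at most $k$ of the $P_i$ has orbits of $p$-power size, so it is intransitive. Hence we can adjoin $k$ of the $P_i$, one at a time, so that the orbit of the letter $1$ grows at each step. It then at least doubles at each step, and $2^k\leq n$.
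\end{rem}

\begin{com}
We do not determine the best constant in Theorem \ref{thm:growth}. We also do not know whether $A_n$ has fixed points in a linear range on infinite complexes. Our proof uses finiteness to pass from $\bF_2$ to $\bQ$, and again in a rank argument.
\end{com}

The two theorems rest on the following two lemmas. The first is the new ingredient. The second is Oliver's construction \cite{Oli} with a count of dimensions.

\begin{lem}\label{lem:lower}
Let $r\geq0$ and $n\geq3r+9$. Let $Y$ be an $S_n$-complex satisfying the following conditions.
\begin{enumerate}
\item $Y^H$ is $\bQ$-acyclic whenever $H$ is generated by a set, possibly empty, of disjoint transpositions.
\item The fixed point set of each transposition has dimension at most $r$.
\end{enumerate}
Then $Y^{S_n}$ is $\bQ$-acyclic.
\end{lem}

\begin{lem}\label{lem:upper}
Let $G$ be an Oliver group, and let $\lambda(G)$ be the largest exponent in the prime factorization of $|G|$. Then $\fd(G)\leq2\lambda(G)+4$.
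\end{lem}

Let us deduce the theorems. For $G=S_n$, Theorem \ref{thm:main} is Lemma \ref{lem:lower} with $Y=X$, since condition (1) follows from Smith's theorem (Lemma \ref{lem:smith}). For $G=A_n$, we may take $X$ to be simplicial. Let $Y=\operatorname{Map}_{A_n}(S_n,X)\cong X\times X$ be the coinduced $S_n$-space, with its product cell structure barycentrically subdivided. It is $\bF_2$-acyclic, so (1) holds. If $H\leq S_n$ is not contained in $A_n$, then $Y^H\cong X^{H\cap A_n}$. Thus a transposition has fixed point set homeomorphic to $X$, so (2) holds, and $Y^{S_n}\cong X^{A_n}$. This proves Theorem \ref{thm:main} and the lower bounds in Theorem \ref{thm:growth}. The upper bounds follow from Lemma \ref{lem:upper}, because $\lambda(A_n)\leq n-2$ and $\lambda(S_n)\leq n-1$.

To prove Lemma \ref{lem:lower}, we take chains on $Y$ with coefficients built from a differential graded algebra. Condition (1) makes the resulting complex exact. The algebra is chosen so that a homology class of $Y^{S_n}$ produces a cycle of degree about $n/3$. A second differential, of de Rham type, shows that this cycle cannot be cancelled when (2) holds. The link between sets of disjoint transpositions and Koszul complexes of quadrics is known from the study of matching complexes, see \cite{Bou,JW,RR}. Our use of a generic exponent resembles P.~Deligne's interpolation \cite{Del}, and the zigzag in Assertion 3 below is modelled on the Koszul resolutions in \cite{SS}. No results of these five papers are needed.

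Section \ref{sec:prelim} collects the tools. Sections \ref{sec:lower} and \ref{sec:upper} contain the proofs of Lemmas \ref{lem:lower} and \ref{lem:upper}.

\section{Preliminaries}\label{sec:prelim}

We begin with classical results.

\begin{lem}[{Smith's theorem, \cite[Chapter III]{Bre}}]\label{lem:smith}
If $P$ is a $p$-group and $X$ is an $\bF_p$-acyclic $P$-complex, then $X^P$ is $\bF_p$-acyclic. Being a finite complex, $X^P$ is then also $\bQ$-acyclic.
\end{lem}

\begin{lem}\label{lem:proj}
The following hold for finitely generated modules.
\begin{enumerate}
\item {\rm(\cite[Part III]{Ser})} An $\bF_pG$-module is projective if its restriction to a Sylow $p$-subgroup is projective. A projective $\bF_pG$-module is free if its Brauer character vanishes on all nontrivial $p$-regular elements.
\item {\rm(\cite{Rim})} A $\bZ$-free $\bZ G$-module $J$ is projective if $J/pJ$ is $\bF_pG$-projective for every prime $p$.
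\item {\rm(\cite{Swa})} For each integer $k\geq1$, a projective $\bZ G$-module embeds in a free one with finite index prime to $k$.
\end{enumerate}
\end{lem}

The next consequence is also well known.

\begin{lem}\label{lem:square}
If $J$ is a finitely generated projective $\bZ G$-module, then $J\otimes_{\bZ}J$, with the diagonal action, is stably free.
\end{lem}

\begin{proof}
Embed $J$ in a free module $F$ with finite quotient $T$, and in a free module $F'$ with index prime to $|T|$. Then $T\otimes J\cong T\otimes F'$. Apply Schanuel's lemma to
\[
0\to J\otimes J\to F\otimes J\to T\otimes J\to0,
\qquad
0\to J\otimes F'\to F\otimes F'\to T\otimes F'\to0,
\]
and note that $F\otimes J$, $J\otimes F'$, and $F\otimes F'$ are free.
\end{proof}

From here to the end of Section \ref{sec:lower}, let $r$, $n$, and $Y$ be as in Lemma \ref{lem:lower}. We work over the rational function field $K=\bQ(t)$, and we put
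\begin{equation}\label{eq:aN}
a=r+3,\qquad N=n-2a\geq r+3.
\end{equation}

For partitions $\pi,\pi'$ of the set $\{1,\dots,n\}$, write $\pi\leq\pi'$ if $\pi$ refines $\pi'$. Let $S_\pi$ be the product of the symmetric groups on the blocks of $\pi$, and let $\hat1$ be the partition with one block. The transpositions fixing a cell $\sigma$ of $Y$ generate $S_{\pi(\sigma)}$ for a unique partition $\pi(\sigma)$.

Let $C$ be the augmented cellular chain complex of $Y$. We regard its generator in degree $-1$ as a cell with partition $\hat1$. Let $C_\pi$ be the span of the cells with $\pi(\sigma)=\pi$. Then $S_\pi$ acts trivially on $C_\pi$, and $\partial C_\pi\subset\bigoplus_{\pi'\geq\pi}C_{\pi'}$. So each $C_\pi$ is a subquotient complex of $C$, and $C_{\hat1}$ is the augmented chain complex of $Y^{S_n}$.

\begin{lem}\label{lem:dim}
For every $\pi$ and every $s>r+1$, we have $H_s(C_\pi)=0$.
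\end{lem}

\begin{proof}
Let $Y'$ be the union of the fixed point sets of the transpositions, so that $\dim Y'\leq r$. If $S_\pi$ is nontrivial, the cells of $C_\pi$ lie in $Y'$. Otherwise $H_s(C_\pi)=H_s(Y,Y')\cong\widetilde H_{s-1}(Y')$, as $Y$ is $\bQ$-acyclic.
\end{proof}

We next introduce the coefficient algebra. Put
\[
R=K[x_1,\dots,x_N]\otimes\textstyle\bigwedge(\xi_1,\dots,\xi_N),
\qquad
\cA=R\otimes K[e]\otimes\bigwedge(\eta).
\]
Thus $\cA$ is the free supercommutative algebra on the generators in Table \ref{table}. The table also defines four gradings. Signs are always governed by parity, and not by degree. A subscript $m$, as in $\cA_m$, denotes the part of weight $m$.

\begin{table}[!ht]
\centering
\caption{The generators of $\cA$ and their gradings.}\label{table}
\begin{tabular}{|c||c|c|c|c|c|}
\hline
 & parity & weight & degree $i$ & $q$ & $j$\\ \hline
$x_k$ & even & $1$ & $0$ & $0$ & $0$\\ \hline
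$\xi_k$ & odd & $1$ & $0$ & $1$ & $0$\\ \hline
$e$ & even & $2$ & $1$ & $1$ & $0$\\ \hline
$\eta$ & odd & $2$ & $0$ & $1$ & $1$\\ \hline
\end{tabular}
\end{table}

Put
\[
\omega=\sum_{k=1}^Nx_k\xi_k,\qquad \Xi=\xi_1\cdots\xi_N,\qquad d=\omega\,\frac{\partial}{\partial e}.
\]
Since $\omega^2=0$, the odd derivation $d$ has square zero. It lowers the degree by one and preserves the weight, $q$, and $j$. The algebra $R$, with multiplication by $\omega$ as differential, is the tensor product of the $N$ complexes $K[x_k]\to K[x_k]\xi_k$, $f\mapsto x_kf\xi_k$. The $k$-th of these has homology $K\xi_k$. Hence the ideal $I=\{f\in R\mid\omega f=0\}$ satisfies
\begin{equation}\label{eq:I}
I=\omega R\oplus K\Xi .
\end{equation}
It follows that the part of $H(\cA,d)$ of positive degree has the basis
\begin{equation}\label{eq:basis}
e^k\Xi,\quad e^k\Xi\eta\qquad(k\geq1).
\end{equation}

By a {\it module} we mean a left $\cA$-module $M$ with the four gradings, of finite dimension in each weight, and with a differential $d$. This differential is required to change the gradings as above and to satisfy $d(fm)=d(f)m+(-1)^{|f|}f\,d(m)$, where $|f|$ is the parity of $f\in\cA$.

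For $\alpha\in K$, define
\[
L_\alpha=eI\oplus e^2R\oplus e^3R\oplus\cdots,
\qquad
M_\alpha=L_\alpha\oplus L_\alpha\eta .
\]
The space $M_\alpha$ is an ideal of $\cA$ that does not depend on $\alpha$. We make it a module by means of the differential
\[
d(e^kf)=(k+\alpha)\,e^{k-1}\omega f\qquad(f\in R\oplus R\eta).
\]
For $k=1$ the right side vanishes, by the definition of $I$. The subspace $L_\alpha\eta$ is a submodule. We regard $L_\alpha$ as the quotient module $M_\alpha/L_\alpha\eta$, on which $\eta$ acts as zero. By \eqref{eq:I}, the inclusion $M_0\subset\cA$ identifies $H(M_0)$ with the span of \eqref{eq:basis}. Likewise,
\begin{equation}\label{eq:HL}
H(L_t)=\bigoplus_{k\geq1}Ke^k\Xi .
\end{equation}

We now combine $C$ with $\cA$. For a partition $\pi$, let $\cA(\pi)=\bigotimes_{B\in\pi}\cA_{|B|}$. This is a tensor product of super vector spaces indexed by the set of blocks, so that reordering the factors introduces the usual signs. For $\pi\leq\pi'$, multiplication gives a map $\mu:\cA(\pi)\to\cA(\pi')$ that commutes with $d$. An element $g\in S_n$ maps $\cA(\pi)$ to $\cA(g\pi)$ by relabelling the blocks. Define the complex of coinvariants
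\[
\Phi=\Bigl(\bigoplus_\pi C_\pi\otimes\cA(\pi)\Bigr)_{S_n},
\]
with differential
\begin{equation}\label{eq:D}
D(\sigma\otimes f)=\sum_\tau[\sigma:\tau]\,\tau\otimes\mu(f)+(-1)^{\dim\sigma}\sigma\otimes df,
\end{equation}
where $\partial\sigma=\sum_\tau[\sigma:\tau]\tau$. A cell contributes its dimension to the degree and contributes nothing to $q$ and $j$.

For a module $M$ there is a variant with one marked block:
\[
\Psi(M)=\Bigl(\bigoplus_\pi\bigoplus_{B\in\pi}C_\pi\otimes
\bigotimes_{B'\in\pi,\ B'\neq B}\cA_{|B'|}\otimes M_{|B|}\Bigr)_{S_n}.
\]
The marked factor is always written last. The differential is again \eqref{eq:D}, where $\mu$ marks the block containing $B$ and uses the action of $\cA$ on $M$. The complexes $\Phi$ and $\Psi(M)$ are finite-dimensional, and $\Psi$ is an exact functor. We write $H_{i,q}$, or $H_{i,q,j}$, for the homogeneous parts of their homology.

\begin{prop}\label{prop:exact}
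The complex $\Phi$ is exact.
\end{prop}

\begin{proof}
Filter $\Phi$ by the total exponent of $e$. It suffices to prove exactness for the differential given by the first term of \eqref{eq:D}.

Let $V_1$ and $V_2$ be the spans of the generators of weights $1$ and $2$. Let $\rho$ run over the partitions whose blocks have size at most $2$, and put $V(\rho)=\bigotimes_{B\in\rho}V_{|B|}$. Multiplication induces an isomorphism
\[
\Bigl(\bigoplus_{\rho\leq\pi}V(\rho)\Bigr)_{S_\pi}\cong\cA(\pi).
\]
Indeed, for a single block of size $m$ this is the decomposition $\cA_m=\bigoplus_k\operatorname{Sym}^{m-2k}V_1\otimes\operatorname{Sym}^kV_2$ into supersymmetric powers. Since $S_\pi$ acts trivially on $C_\pi$, we obtain
\[
\Phi\cong\Bigl(\bigoplus_\rho\Bigl(\bigoplus_{\pi\geq\rho}C_\pi\Bigr)\otimes V(\rho)\Bigr)_{S_n},
\]
and the differential in question becomes $\partial\otimes1$. The inner sum is the augmented chain complex of $Y^{S_\rho}$, which is exact by condition (1). Taking coinvariants is exact in characteristic zero.
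\end{proof}

Finally, filter $\Phi$ and $\Psi(M)$ by the number of blocks. By the K\"unneth formula, the homology of the associated graded complex of $\Phi$ is
\[
E(\Phi)=\Bigl(\bigoplus_\pi H(C_\pi)\otimes\bigotimes_{B\in\pi}H(\cA_{|B|})\Bigr)_{S_n}.
\]
The corresponding space $E(\Psi(M))$ has the same form, with a sum over the marked block and with $H(M_{|B|})$ in the marked place. These spaces are spanned by tensor products of homogeneous classes. We call a block {\it active} in such a tensor if its class has positive degree. We call a pair $(i,q)$ {\it good} if
\begin{equation}\label{eq:good}
i\geq r+2\qquad\text{and}\qquad q-i\leq2N-r-2 .
\end{equation}
If $(i,q)$ is good, then so are $(i+1,q)$ and $(i+1,q+1)$.

\begin{prop}\label{prop:active}
Let $M$ be a module whose homology is concentrated in gradings with $q-i\geq N$. A nonzero tensor in $E(\Phi)$ or $E(\Psi(M))$ whose bidegree $(i,q)$ is good has exactly one active block.
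\end{prop}

\begin{proof}
By Lemma \ref{lem:dim}, the factor in $H(C_\pi)$ has degree at most $r+1$. So if no block is active, then $i\leq r+1$. Every block contributes a nonnegative amount to $q-i$. An active block contributes at least $N$, by \eqref{eq:basis} and the hypothesis on $M$. So if two blocks are active, then $q-i\geq2N-r-1$. Both conclusions contradict \eqref{eq:good}.
\end{proof}

\section{Proof of Lemma \ref{lem:lower}}\label{sec:lower}

We must show that $C_{\hat1}$ is exact. The proof consists of four assertions. The first two transfer the exactness of $\Phi$ to the complex
\[
Z=\Psi(L_t)
\]
in good bidegrees.

\medskip
\noindent
{\bf Assertion 1.} {\it If $(i,q)$ is good, then $H_{i,q}(\Psi(M_t))=0$.}
\medskip

Including $M_0$ in $\cA$ and forgetting the mark gives a filtered chain map $\Psi(M_0)\to\Phi$. Recall that $H(M_0)$ is the part of $H(\cA)$ of positive degree. Hence the marked block is always active in $E(\Psi(M_0))$, and $E(\Psi(M_0))\to E(\Phi)$ is an isomorphism between the summands with exactly one active block. By Proposition \ref{prop:active}, it is an isomorphism in every good bidegree, in particular in $(i,q)$ and $(i+1,q)$.

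Therefore the associated graded complex of the mapping cone has no homology in bidegree $(i+1,q)$, and neither has the cone itself. So $H_{i,q}(\Psi(M_0))$ injects into $H_{i,q}(\Phi)$, which is zero by Proposition \ref{prop:exact}.

The finite-dimensional complex $\Psi(M_\alpha)$ has a homogeneous basis, independent of $\alpha$, in which the entries of $D$ are polynomials in $\alpha$ with rational coefficients. The rank of such a matrix at $\alpha=t$ is at least its rank at $\alpha=0$. Thus
\[
\dim H_{i,q}(\Psi(M_t))\leq\dim H_{i,q}(\Psi(M_0))=0 .
\]

\medskip
\noindent
{\bf Assertion 2.} {\it If $(i,q)$ is good, then $H_{i,q}(Z)=0$.}
\medskip

The sequence $0\to L_t\eta\to M_t\to L_t\to0$ and Assertion 1 give an injection
\begin{equation}\label{eq:inj1}
H_{i,q,j}(\Psi(L_t))\hookrightarrow H_{i-1,q,j}(\Psi(L_t\eta)).
\end{equation}
Consider the injective map
\[
\iota:L_t\eta\to L_{t-1},\qquad e^kf\eta\mapsto e^{k+1}f\quad(f\in R).
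\]
It is $\cA$-linear, and it commutes with $d$ because $k+t=(k+1)+(t-1)$. It preserves the weight and $q$, raises $i$ by one, and lowers $j$ by one. Its cokernel is $Q=eI\oplus e^2(R/I)$, and $H(Q)=Ke\Xi$ by \eqref{eq:I}.

In a tensor of $E(\Psi(Q))$ of good bidegree, the marked block is the only active one, by Proposition \ref{prop:active}. Its class has degree $1$, so the tensor has degree at most $r+2$ by Lemma \ref{lem:dim}. Since $(i+1,q)$ is good and $i+1\geq r+3$, we get $H_{i+1,q}(\Psi(Q))=0$. Hence $\iota$ induces an injection
\begin{equation}\label{eq:inj2}
H_{i-1,q,j}(\Psi(L_t\eta))\hookrightarrow H_{i,q,j-1}(\Psi(L_{t-1})).
\end{equation}

The matrices of $D$ on $\Psi(L_t)$ and $\Psi(L_{t-1})$ correspond under the field automorphism $t\mapsto t-1$ of $K$. So the two complexes have homology of the same dimension in every grading. Now \eqref{eq:inj1} and \eqref{eq:inj2} yield
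\[
\dim H_{i,q,j}(Z)\leq\dim H_{i,q,j-1}(Z).
\]
As $Z$ vanishes for $j<0$, Assertion 2 follows by induction on $j$.

\medskip

We now introduce a second differential. The algebra $\cA$ is the de Rham algebra of $K[x_1,\dots,x_N,e]$, with de Rham differential
\[
\delta=\delta_1+\delta_2,\qquad
\delta_1=\sum_k\xi_k\frac{\partial}{\partial x_k},\qquad
\delta_2=\eta\,\frac{\partial}{\partial e}.
\]
We have $\delta\omega=\sum_k\xi_k^2=0$. So the derivation $d\delta+\delta d$ vanishes on the generators, and hence is zero.

On $L_t$ we define $\delta=\delta_1$. Since $\delta_1(\omega f)=-\omega\,\delta_1f$, this operator preserves $L_t$ and anticommutes with $d$. Since $\eta$ acts as zero on $L_t$, it satisfies
\[
\delta(fm)=\delta(f)m+(-1)^{|f|}f\,\delta(m)\qquad(f\in\cA,\ m\in L_t).
\]
Extend $\delta$ to tensor products by the Leibniz rule, and to $Z$ by $\delta(\sigma\otimes f)=(-1)^{\dim\sigma}\sigma\otimes\delta f$. As $\delta$ commutes with the maps $\mu$, we have $\delta^2=0$ and $D\delta+\delta D=0$ on $Z$. Hence
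\[
\nabla=D+\delta
\]
has square zero. The operators $D$, $\delta_1$, and $\delta_2$ change $(i,q,j)$ by
\begin{equation}\label{eq:shifts}
(-1,0,0),\qquad(0,1,0),\qquad\text{and}\qquad(-1,0,1),
\end{equation}
respectively. Call $i+j$ the {\it height}. Then $D$ lowers the height by one, and $\delta$ preserves it.

Let $Z'=C_{\hat1}\otimes(L_t)_n$ be the summand of $Z$ belonging to $\pi=\hat1$. It is stable under $D$ and $\delta$. By \eqref{eq:aN}, the element
\[
z=e^a\Xi
\]
of $L_t$ has weight $n$, and $dz=\delta z=0$.

\medskip
\noindent
{\bf Assertion 3.} {\it If $c\in C_{\hat1}$ is a cycle of degree $s$, then $c\otimes z\in\nabla Z$.}
\medskip

The element $v_0=c\otimes z$ has $i=s+a$ and $q=N+a$. Since $s\geq-1$, \eqref{eq:aN} gives $i\geq r+2$ and $q-i\leq N+1\leq2N-r-2$. So its bidegree is good. Also $Dv_0=\delta v_0=0$.

Suppose that $v_k$ has height $s+a+k$, that all its homogeneous components have good bidegree, and that $Dv_k=\delta v_k=0$. By Assertion 2 there is an element $y_k$ of height $s+a+k+1$ with $Dy_k=v_k$, each of whose components has bidegree $(i+1,q)$ for some good $(i,q)$. Put $v_{k+1}=-\delta y_k$. Then
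\[
\delta v_{k+1}=0,\qquad Dv_{k+1}=\delta Dy_k=\delta v_k=0 .
\]
By \eqref{eq:shifts}, the components of $v_{k+1}$ have bidegrees $(i+1,q+1)$ or $(i,q)$ with $(i,q)$ good. These are good, so the construction can be repeated.

The heights increase and $Z$ is finite-dimensional, so $v_k$ and $y_k$ vanish for large $k$. Therefore
\[
\nabla\Bigl(\sum_ky_k\Bigr)=\sum_k(v_k-v_{k+1})=v_0 .
\]

\medskip
\noindent
{\bf Assertion 4.} {\it We have $Z'\cap\nabla Z=\nabla Z'$.}
\medskip

Let $\kappa$ be the odd derivation of $\cA$ with $\kappa\xi_k=x_k$, $\kappa\eta=2e$, and $\kappa x_k=\kappa e=0$. Then $\delta\kappa+\kappa\delta$ is multiplication by $m$ on $\cA_m$. So $(\cA_m,\delta)$ is contractible for $m\geq1$. Before taking coinvariants, each summand of $Z/Z'$ has an unmarked tensor factor $\cA_m$ with $m\geq1$. Hence $Z/Z'$ is exact with respect to $\delta$.

It is then exact with respect to $\nabla$. Indeed, let $u\in Z/Z'$ satisfy $\nabla u=0$. The component of $u$ of greatest height is killed by $\delta$, so it equals $\delta u'$ for some $u'$ of the same height. All components of $u-\nabla u'$ have smaller height, and we conclude by induction.

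Consequently, if $y\in Z$ and $\nabla y\in Z'$, then $y=\nabla u+w$ with $u\in Z$ and $w\in Z'$. Thus $\nabla y=\nabla w$, as required.

\medskip
\noindent
{\bf Proof of Lemma \ref{lem:lower}.}
Suppose that $C_{\hat1}$ has a cycle $c$, of degree $s\geq-1$, that is not a boundary. By Assertions 3 and 4, $c\otimes z=\nabla w$ for some $w\in Z'$. Choose a linear form $\varepsilon$ on $C_{\hat1}$ that is supported in degree $s$, vanishes on boundaries, and has $\varepsilon(c)=1$. Applying $\varepsilon\otimes1$, we obtain an element $u\in(L_t)_n$ with
\begin{equation}\label{eq:final}
z=(d+\delta)u .
\end{equation}

On $(L_t)_n$, the operator $d$ lowers the degree by one and $\delta$ preserves it. By \eqref{eq:HL}, the $d$-homology of $(L_t)_n$ is $Kz$, in degree $a$. Let $u_k$ be the component of $u$ of least degree $k$, and suppose that $k\leq a$. The part of \eqref{eq:final} of degree $k-1$ says that $du_k=0$. So $u_k=du'+\beta z$, where $u'$ has degree $k+1$ and $\beta\in K$ is zero unless $k=a$. Replacing $u$ by $u-(d+\delta)u'-\beta z$ preserves \eqref{eq:final} and increases $k$.

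We may therefore assume that $u$ has no component of degree at most $a$. The part of \eqref{eq:final} of degree $a$ then reads $z=du_{a+1}$, which contradicts \eqref{eq:HL}. Hence $C_{\hat1}$ is exact, that is, $Y^{S_n}$ is $\bQ$-acyclic.
\qed

\section{Proof of Lemma \ref{lem:upper}}\label{sec:upper}

In this section, $G$ is an Oliver group, $\lambda=\lambda(G)$, and $X$ is a contractible $G$-complex, of any dimension, with $X^G=\emptyset$. Following \cite{Oli}, we keep only the Euler characteristics of the fixed point sets of $X$ and rebuild the complex.

\medskip
\noindent
{\bf Proof of Lemma \ref{lem:upper}.}
For each orbit of cells $G/H\times D^k$ of $X$, take $G/H\times\Gamma$, where $\Gamma$ is a point if $k$ is even and a wedge of two circles if $k$ is odd. The disjoint union $Y_0$ of these spaces is a $G$-graph with $Y_0^G=\emptyset$ and $\chi(Y_0^H)=\chi(X^H)$ for all $H\leq G$. We attach to $Y_0$ cells whose isotropy groups have prime-power order, and write $Y$ for the complex at the current stage. Thus $Y^H=Y_0^H$ whenever $|H|$ is not a prime power. In particular $Y^G=\emptyset$, since $|G|$ is not a prime power by Lemma \ref{lem:smith}.

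Fix a prime $p$, and let $p^l$ be the order of a Sylow $p$-subgroup. We treat the conjugacy classes of nontrivial $p$-subgroups $P$ in decreasing order of size. For $|P|=p^{l-k}$, we arrange that $Y^P$ is $\bF_p$-acyclic of dimension at most $k+2$, by attaching cells of type $G/P$. Such cells do not affect the fixed point sets of subgroups already treated, or of nontrivial $p'$-subgroups.

When we come to $P$, the complex $Y^P$ has dimension at most $m=k+1$. Put $W=N_G(P)/P$. Attaching a cell of type $G/P$ to $Y$ attaches a free $W$-orbit of cells to $Y^P$. Using finitely many cells of dimension at most $m$, make $Y^P$ $(m-1)$-connected. We claim that $J=H_m(Y^P;\bF_p)$ is then a free $\bF_pW$-module.

Let $S$ be a Sylow $p$-subgroup of $W$, and suppose that $S$ is nontrivial. The fixed point sets in $Y^P$ of the nontrivial subgroups of $S$ are $\bF_p$-acyclic, and they form a family closed under intersection. So their union $\Sigma$ is $\bF_p$-acyclic. The complex $C_*(Y^P,\Sigma;\bF_p)$ consists of free $\bF_pS$-modules, and its only homology is $J$, in the top degree. Hence $J$ is projective over $\bF_pS$. This also holds when $S$ is trivial, and so $J$ is projective over $\bF_pW$ by Lemma \ref{lem:proj} (1).

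Let $w\in W$ be a nontrivial $p$-regular element, and let $H\leq N_G(P)$ be the preimage of $\langle w\rangle$. Then $|H|$ is not a prime power. The module $J$ is the reduction of the lattice $H_m(Y^P;\bZ)$. By the Lefschetz formula, its Brauer character at $w$ is therefore
\[
(-1)^m\bigl(\chi(Y^H)-1\bigr)=(-1)^m\bigl(\chi(X^H)-1\bigr).
\]
Now $\chi(X^H)$ is the Lefschetz number of $w$ on the $\bQ$-acyclic complex $X^P$, so it equals $1$. By Lemma \ref{lem:proj} (1), $J$ is free, as claimed. By the Hurewicz theorem, a basis of $J$ is represented by maps $S^m\to Y^P$. Attaching cells $G/P\times D^{m+1}$ along these maps makes $Y^P$ $\bF_p$-acyclic.

After all primes have been treated, $\dim Y\leq\lambda+1$. Now put $m=\lambda+1\geq2$, and attach free cells of dimension at most $m$ to make $Y$ $(m-1)$-connected. The projectivity argument above, applied with $P$ trivial, shows that $H_m(Y;\bF_p)$ is $\bF_pG$-projective for every $p$. So $J=H_m(Y;\bZ)$ is $\bZ G$-projective by Lemma \ref{lem:proj} (2).

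The join $Y*Y$ is a $2m$-connected fixed-point-free $G$-complex of dimension at most $2m+1$, and $H_{2m+1}(Y*Y;\bZ)\cong J\otimes J$. By Lemma \ref{lem:square}, this module becomes free after we attach finitely many free orbits of $(2m+1)$-cells along constant maps. Attaching free orbits of $(2m+2)$-cells along a basis then gives a contractible fixed-point-free $G$-complex of dimension at most $2m+2=2\lambda+4$.
\qed

\end{document}
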